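\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathscr H}
\newcommand{\sV}{\mathscr V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\Th}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Uc}{U_{\mathrm{crit}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A Cantilever in Axial Potential Flow Flutters:\\ Global Well-posedness, Instability, and Sustained Oscillation}
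\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider a clamped-free beam in a two-dimensional incompressible axial potential flow, with the Kutta condition and an unsteady vortex wake. This is the classical model of a flag. We prove that it flutters. For every mass ratio and any amount of structural damping, including none, the flat state is linearly unstable at all sufficiently large flow speeds, and the unstable eigenvalues obey a Weyl law. Static divergence does not occur at any speed.

The nonlinear theory covers the inextensible beam, with nonlinear stiffness and inertia, and the extensible Krieger beam. With Kelvin--Voigt damping we prove global well-posedness for data of any size, and show that periodic solutions bifurcate at a finite critical speed. When frictional damping is also present, all motions of the beam approach a compact set, and at every unstable speed the generic motion never comes to rest.
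\\[.3cm]
{\bf Key terms}: cantilever, flag, flutter, inextensible beam, Kutta condition, Weyl law, Hopf bifurcation
\end{abstract}

\section{Introduction}

A thin elastic strip clamped at its upstream edge lies still in a slow stream and flaps in a fast one. This instability has been measured and computed for fifty years, in connection with flags, paper handling, snoring and energy harvesting \cite{KDO,Huang,TYD,TP,SZ}. The word \emph{flutter} makes three assertions about it: the flat state loses stability, the beam does not settle into a bent shape instead (\emph{divergence}), and the resulting motion stays bounded.

Howell, Toundykov and Webster \cite{HTW} analyzed this configuration under two simplifications. They replaced the flow by piston theory, which is a supersonic approximation, although cantilevers flutter at low speed. They also used an extensible beam, while pointing out that a cantilever should be modeled as inextensible. For that model, with rotational inertia, they proved well-posedness and the existence of an attractor. Flutter itself was observed numerically.

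\emph{The purpose of this paper is to prove that the cantilever flutters, without either simplification.}

\subsection{Flow effects}

The beam occupies $[-1,1]$ and is clamped at $x=-1$. Its transverse displacement is $w$. The flow is planar, inviscid and incompressible, and is linearized about a uniform stream of speed $U>0$. The perturbation potential is harmonic off the beam and the wake, and its normal derivative on the beam is the downwash $d=w_t+Uw_x$. The pressure jump vanishes on the wake $[1,\infty)$, trailing edge included (the Kutta condition).

This flow problem has a classical exact solution \cite{Theo,Wu,KDO}, which we take as the definition of the load. Put $x=\cos\theta$ and define the \emph{added mass operator} $G$, a functional $\ell$ and a profile $\chi$ by
\[
G\Big(\frac{\sin j\theta}{\sin\theta}\Big)=\frac{\sin j\theta}{j}\quad(j\ge1),\qquad
\ell(f)=\frac1\pi\int_{-1}^1f\sqrt{\frac{1+x}{1-x}}\,dx,\qquad \chi=\sqrt{\frac{1-x}{1+x}} .
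\]
With $\mu>0$ the fluid-to-beam mass ratio and $Q=\ell(d)$, the load is
\begin{equation}\label{load}
p=-\mu\Big[(\p_t+U\p_x)Gd+U\,\frac{xQ+(1-x)\Th[Q]}{\sqrt{1-x^2}}\Big].
\end{equation}
The operator $\Th$ carries the memory of the wake. In the Laplace variable $s$ it is multiplication by $\Th(s/U)$, where $\Th$ is Theodorsen's function. In terms of modified Bessel functions \cite{Sears},
\begin{equation}\label{theo}
\Th(q)=\frac{K_1(q)}{K_0(q)+K_1(q)}=\frac12+\int_0^\infty\frac{r\,d\nu(r)}{q+r},\qquad
d\nu=\frac{dr}{r^2[(K_0-K_1)^2+\pi^2(I_0+I_1)^2]} .
\end{equation}
We use only that $\nu$ is a positive measure on $(0,\infty)$ with mass $\frac12$ and finite moments. Write $\nu(\zeta)=\int\zeta\,d\nu$. In the time domain,
\begin{equation}\label{wake}
\Th[Q]=\tfrac12Q+\nu(\zeta),\qquad \zeta_t+Ur\zeta=UrQ .
\end{equation}
The function $\zeta(r,t)$ is the state of the wake. An impulsively started flow has $\zeta(\cdot,0)=0$.

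\subsection{Structural models}

The inextensible beam of \cite{DM,DW} has in-plane displacement $u$ determined by $u_x+\frac12w_x^2=0$ and $u(-1)=0$. This adds $\frac12\|u_t\|^2$ to the kinetic energy and $\frac12\|w_xw_{xx}\|^2$ to the bending energy. The Krieger beam of \cite{HTW} has a stretching energy instead. To treat both, we fix $\iota,\sigma,b\ge0$ and use the kinetic energy $\frac12\|w_t\|^2+\frac\iota2\|u_t\|^2$ and the potential energy
\[
\Pi(w)=\tfrac12\|w_{xx}\|^2+\tfrac\sigma2\|w_xw_{xx}\|^2+\tfrac b4\|w_x\|^4 .
\]
The inextensible beam is $\iota=\sigma=1$, $b=0$. The Krieger beam is $\iota=\sigma=0$, $b>0$. There is no rotational inertia.

\subsection{Model under consideration}

Let $k_0\ge0$ measure frictional damping and $k_2\ge0$ Kelvin--Voigt damping. The model consists of \eqref{load}, \eqref{wake} and
\begin{equation}\label{beam}
\begin{cases}
w_{tt}+k_0w_t+\mathsf m_{xx}-(\mathsf t\,w_x)_x=p,\\
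\mathsf m=(1+\sigma w_x^2)w_{xx}+k_2w_{xxt},\qquad
\mathsf t=\sigma w_{xx}^2+b\|w_x\|^2-\iota\int_x^1(u_{tt}+k_0u_t),\\
w=w_x=0\ \text{ at }x=-1,\qquad \mathsf m=\mathsf m_x-\mathsf t\,w_x=0\ \text{ at }x=1 .
\end{cases}
\end{equation}
The friction acts on both components of the velocity. For the long-time behavior we assume
\begin{equation}\tag{H}\label{H}
k_2>0,\qquad \sigma+b>0,\qquad k_0>0\ \text{ if }\ \iota>0 .
\end{equation}

\subsection{Definitions of spaces and solutions}

Let $H=L^2(-1,1)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let
\[
V=\{w\in H^2(-1,1):w(-1)=w_x(-1)=0\},\qquad (w,\phi)_V=(w_{xx},\phi_{xx})=\langle Aw,\phi\rangle .
\]
The $j$th eigenvalue of $A$ is comparable to $j^4$. We abbreviate $[w]=\|w_x\|_{L^\infty}$. The state $(w,w_t,\zeta)$ lies in
\[
\sH=V\times V\times Z,\qquad Z=L^2(\nu).
\]
For $w\in V$ define
\[
J(w)\phi=-\int_{-1}^xw_x\phi_x=-w_x\phi+\int_{-1}^xw_{xx}\phi .
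\]
The second expression shows that $\|J(w)\phi\|\le C\|w\|_V\|\phi\|$. Also $2u=J(w)w$ and $u_t=J(w)w_t$. The mass operator and the energy are
\[
\cM(w)=I+\mu G+\iota J(w)^*J(w),\qquad E=\tfrac12(\cM(w)w_t,w_t)+\Pi(w).
\]

\begin{definition}[Solution]
A solution on $[0,T]$ is a pair $(w,\zeta)$ with $w\in C^1([0,T];V)$, $w_{tt}\in L^2(0,T;H)$ and $\zeta\in C([0,T];Z)$, such that \eqref{wake} holds for $\nu$-a.e.\ $r$ and, for a.e.\ $t$ and all $\phi\in V$,
\begin{equation}\label{weak}
(w_{tt}+k_0w_t,\phi)+\iota(u_{tt}+k_0u_t,J(w)\phi)+k_2(w_t,\phi)_V+\langle\Pi'(w),\phi\rangle=\langle p,\phi\rangle .
\end{equation}
\end{definition}

The linearization at the flat state is the case $\iota=\sigma=b=0$. It has the solution $w=e^{st}\phi$, $\zeta=UrQ/(s+Ur)$ exactly when $T(s)\phi=0$, where $T(s):V\to V'$ is given by
\begin{equation}\label{T}
\begin{gathered}
T(s)\phi=(s^2+k_0s)\phi+(1+k_2s)A\phi+\mu(s+U\p_x)G(s\phi+U\phi_x)+\mu U\ell(s\phi+U\phi_x)\,e_s,\\
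e_s=\frac{x+(1-x)\Th(s/U)}{\sqrt{1-x^2}} .
\end{gathered}
\end{equation}
By \eqref{cheb} below, $T(s)-(1+k_2s)A$ is bounded from $V$ to $H$ up to a term of finite rank. Since $A^{-1}:H\to V$ is of trace class, the determinant
\[
\Delta(s)=\det\big((1+k_2s)^{-1}A^{-1}T(s)\big)
\]
is defined. It is analytic in $(s,U)$ for $s\notin(-\infty,0]$, and continuous on $\re s\ge0$.

\begin{definition}[Instability]
The eigenvalues are the zeros of $\Delta$, counted with multiplicity. A speed $U$ is unstable if some eigenvalue has $\re s>0$. The infimum of the unstable speeds is $\Uc$.
\end{definition}

\section{Main results}

The first two theorems say that the dynamics exist and that the response is bounded.

\begin{theorem}[Global well-posedness]\label{thm:wp}
Let $k_2>0$. Every initial state in $\sH$ gives a unique solution on $[0,\infty)$. The solution maps $\cS(t)$ are $C^1$ on $\sH$, and the energy identity \eqref{ei} holds.
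\end{theorem}

\begin{theorem}[Bounded response]\label{thm:bd}
Assume \eqref{H}. For every $U>0$ there is a compact subset of $V\times H$ that attracts $(w(t),w_t(t))$ as $t\to\infty$, uniformly for initial states in bounded subsets of $\sH$. If $U$ is small enough, then $E(t)\to0$ for every solution.
\end{theorem}

The next two theorems need no damping.

\begin{theorem}[No divergence]\label{thm:div}
For all values of the parameters, the flat state is the only stationary solution, and $s=0$ is not an eigenvalue.
\end{theorem}

To state the instability theorem, define a wave number $n>0$, a rate $\rho>0$ and two weights by
\begin{equation}\label{scale}
\rho^2=\mu U^2n=(1+k_2\rho)n^4,\qquad \alpha=\frac1{1+k_2\rho},\qquad\beta=1-\alpha .
\end{equation}
They are uniquely determined, since $(1+k_2\rho)\rho^6=(\mu U^2)^4$. If $k_2=0$, then $n=(\mu U^2)^{1/3}$ and $\rho=n^2$. If $k_2>0$, then $n\sim(\mu U^2/k_2^2)^{1/7}$ as $U\to\infty$.

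\begin{theorem}[Instability and Weyl law]\label{thm:lin}
There is an absolute constant $n_*$ such that, whenever
\[
n\ge n_*(1+\mu+\sqrt{k_0}),
\]
at least $n/3$ eigenvalues satisfy $\re s>\rho/2$. In particular, for any $\mu>0$ and $k_0,k_2\ge0$, all sufficiently large speeds are unstable.

More precisely, let the parameters vary so that $n/(1+\mu+\sqrt{k_0})\to\infty$ and $(\alpha,\beta)\to(\alpha_\infty,\beta_\infty)$. For $\xi>0$ with $\alpha_\infty\xi^3<1$, let $z(\xi)$ be the positive root of $z^2+(\alpha_\infty+\beta_\infty z)\xi^4=\xi$. Then, for every continuous $\varphi$ with compact support in $\{\re z>0\}$,
\begin{equation}\label{weyl}
\frac1n\sum_{\Delta(s)=0}\varphi(s/\rho)\longrightarrow\frac2\pi\int\varphi(z(\xi))\,d\xi .
\end{equation}
\end{theorem}

These results lead to the main conclusion for the nonlinear system.

\begin{theorem}[Flutter]\label{thm:flutter}
Let $k_2>0$.
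\begin{enumerate}
\item[(i)] We have $0<\Uc<\infty$, and at $U=\Uc$ there is an eigenvalue $i\omega_0$, $\omega_0>0$, from which periodic solutions bifurcate. That is, for every small $\eps>0$ there is a nonconstant periodic solution, of amplitude comparable to $\eps$, whose speed and frequency tend to $(\Uc,\omega_0)$ as $\eps\to0$.
\item[(ii)] Assume \eqref{H}. For every unstable $U$, and hence for every sufficiently large $U$, there is $\delta>0$ such that
\[
\limsup_{t\to\infty}\|w_t(t)\|\ge\delta
\]
for a residual set of initial states in $\sH$. These solutions are bounded, and $w(t)$ has no limit in $H$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
The flow is linear and the wake is flat, as in the classical model. We do not prove that the unstable speeds form a single interval. Nor do we prove that the periodic solutions are stable, or that they exist at every unstable speed.
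\end{remark}

\section{Previous Literature and Relationship with Current Analysis}

\subsection{Nonlinear cantilever models}

The inextensible equations are those of Dowell and McHugh \cite{DM}. Deliyianni and Webster \cite{DW} proved local well-posedness for smooth data. With nonlinear inertia they use Kelvin--Voigt damping, as we do, and they obtain global solutions for small data. The proof of Theorem \ref{thm:wp} remains valid for $\mu=0$, so it removes the smallness condition for the beam in vacuo as well. For extensible cantilevers, see \cite{HTW} and its references.

\subsection{Flow-beam systems}

The closest work is that of Deliyianni, Lasiecka and Webster \cite{DLW}. They couple a cantilever to a subsonic potential flow with the Kutta condition, and obtain a linear semigroup and local nonlinear solutions. Their flow is compressible, which we do not allow. Continuum formulations of aeroelastic stability are developed in \cite{Bal}, and the theory of flow-plate systems is surveyed in \cite{CDLW}. Holmes and Marsden \cite{HM} treated piston-theoretic panel flutter as a Hopf bifurcation.

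\subsection{Flutter studies}

Kornecki, Dowell and O'Brien \cite{KDO} found, by modal computation and experiment, that a panel fixed at both ends diverges while a cantilevered panel flutters. The eigenvalue problem \eqref{T} and its approximations were computed further in \cite{Huang,AM,Alben}. Limit cycles of inextensible beams under linear unsteady aerodynamics were computed in \cite{TYD,TP}. Without damping and for $\mu\le1$, our criterion reads $U\ge C\mu^{-1/2}$, which is the scaling predicted in \cite{AM}.

For an infinite plate, instability can be read from the dispersion relation \cite{CO}. That argument does not decide the finite problem, where waves reach the edges and the wake acts back on the whole beam. We know of no earlier proof that the finite cantilever is unstable at all large speeds, or that it cannot diverge.

\subsection{New goals and challenges}

The main obstacle is that the Kutta condition makes the aerodynamic stiffness nonsymmetric. Its symmetric part has many negative directions when $U$ is large. Yet by Theorem \ref{thm:div} no eigenvalue ever passes through zero, so the usual argument by loss of stiffness is not available. We use instead that the circulatory load in \eqref{T} has rank one. We show that it changes $\log|\Delta|$ by $o(n)$, and so cannot remove a positive proportion of the zeros. Counting eigenvalues through subharmonic determinants is a standard method \cite{Sj}. The work here is in the lower bound for the determinant and in the uniformity in the parameters.

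Divergence is excluded by a multiplier of Rellich--Pohozaev type. The elastic and aerodynamic terms turn out to have the same sign when it is centered at the leading edge.

For the nonlinear dynamics we combine velocity and stress into one unknown, in the spirit of Pego's transformation in viscoelasticity \cite{Pego}. This gives a parabolic system. The passage from linear instability to generic non-convergence then follows the pattern of \cite{Henry}. The periodic solutions come from Ize's form of the Hopf theorem \cite{Ize}, which needs neither simplicity nor transversality.

\section{Well-posedness and Energy Identities}

\subsection{Aerodynamic preliminaries}

For $f\in H^1(-1,1)$ write $f(\cos\theta)=\sum_{j\ge0}\hat f_j\cos j\theta$. Direct computation for $f=\cos j\theta$, and density, give
\begin{equation}\label{cheb}
\begin{gathered}
\ell(f)=\hat f_0+\tfrac12\hat f_1,\qquad \langle\chi,f\rangle=\pi(\hat f_0-\tfrac12\hat f_1),\\
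Gf_x=\sum_{j\ge1}\hat f_j\sin j\theta,\qquad \p_xGf=Gf_x-\frac{\hat f_0x+\frac12\hat f_1}{\sqrt{1-x^2}} .
\end{gathered}
\end{equation}
Moreover $Gf$ vanishes at $\pm1$. We denote singular values by $s_j(\cdot)$.

\begin{lemma}\label{lem:aero}
\begin{enumerate}
\item[(a)] $G$ is symmetric and nonnegative on $H$, and $s_j(G)\le1/j$.
\item[(b)] $p=-\mu[Gw_{tt}+U\cD w_t+U^2\cK w+U\nu(\zeta)\chi]$, where
\[
\cD v=2Gv_x+\tfrac1{2\pi}\langle\chi,v\rangle\chi,\qquad \cK w=Gw_{xx}+\tfrac1{2\pi}\langle\chi,w_x\rangle\chi .
\]
These operators satisfy $\langle\cD v,v\rangle=\frac\pi2\ell(v)^2$ and $\|\cK w\|_{L^1}\le C[w]$.
\item[(c)] $(G\phi_x,\phi_x)$ is the least Dirichlet integral over the upper half-plane among functions equal to $\phi$ on $(-1,1)$. In particular $(G\phi_x,\phi_x)\le C\|\phi\|\,\|\phi\|_{H^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f\sin\theta=\sum a_j\sin j\theta$, then $(Gf,f)=\frac\pi2\sum a_j^2/j$, with the corresponding bilinear formula, and $\frac\pi2\sum a_j^2\le\|f\|^2$. Apply the min-max principle.

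(b) By \eqref{cheb}, the bracket in \eqref{load} equals $G(\p_t+U\p_x)d+U(\Th[Q]-\frac12\hat d_1)\chi$. Since $\frac12Q-\frac12\hat d_1=\frac1{2\pi}\langle\chi,d\rangle$, the formula for $p$ follows. Integration by parts gives $\langle\p_xGv,v\rangle=-(Gv_x,v)$. Hence $2(Gv_x,v)=\pi\hat v_0\hat v_1$, which yields $\langle\cD v,v\rangle$. The bound on $\cK$ follows from Parseval's identity.

(c) We have $(G\phi_x,\phi_x)=\frac\pi2\sum j\hat\phi_j^2$. This is the least Dirichlet integral on the half-strip $0<\theta<\pi$, $\tau>0$ with data $\phi(\cos\theta)$ at $\tau=0$. The map $\cos(\theta-i\tau)$ carries the half-strip onto the upper half-plane and preserves Dirichlet integrals. For the bound, use the trial function $\tilde\phi(x)e^{-\kappa x_2}$, where $\tilde\phi$ is the usual extension to $\mathbb R$ and $x_2$ is the vertical coordinate, and optimize in $\kappa$.
\end{proof}

\subsection{A parabolic formulation}\label{sec:par}

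Let $k_2>0$. By Lemma \ref{lem:aero}, equation \eqref{weak} reads $\cM(w)w_{tt}+\cB w_t+F+R=0$, where
\begin{align*}
\cB v&=k_2Av+\tfrac{\mu U}{2\pi}\langle\chi,v\rangle\chi,\qquad
F=\Pi'(w)+f,\qquad f=\mu U^2\cK w+\mu U\nu(\zeta)\chi,\\
R&=k_0w_t+2\mu UGw_{xt}+\iota J(w)^*\big(J(w_t)w_t+k_0J(w)w_t\big).
\end{align*}
The operator $\cB:V\to V'$ is symmetric and coercive. The maps $F:V\times Z\to V'$ and $R:V\times V\to H$ are continuous polynomials. Put
\[
\eta=w_t+\cB^{-1}F(w,\zeta).
\]
Then $(w,w_t,\zeta)\mapsto y=(w,\eta,\zeta)$ is a diffeomorphism of $\sH$, and we use $y$ as the state from now on. The equation becomes
\begin{equation}\label{eta}
\cM(w)\eta_t+\cB\eta=g:=\cM(w)\cB^{-1}\big[\Pi''(w)w_t+\mu U^2\cK w_t+\mu U^2\nu(r(Q-\zeta))\chi\big]-R .
\end{equation}
The gain is that $g$ is a continuous polynomial from $\sH$ into $H$.

Let $D(\cB)=\{\eta\in V:\cB\eta\in H\}$ and $Z_{\pm}=L^2((1+r)^{\pm1}d\nu)$. Give the second factor of $\sH$ the inner product $\langle\cB\cdot,\cdot\rangle$. Then
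\[
\sV=V\times D(\cB)\times Z_+\ \subset\ \sH\ \subset\ \sV'=V\times H\times Z_-
\]
is a Gelfand triple. Solutions on $[0,T]$ correspond exactly to the solutions $y\in\mathbb E=L^2(0,T;\sV)\cap H^1(0,T;\sV')$ of
\begin{equation}\label{ql}
\begin{gathered}
y_t+\bA(w)y=\bF(y),\qquad \bA(w)=\operatorname{diag}\big(I,\ \cM(w)^{-1}\cB,\ 1+Ur\big),\\
\bF(y)=\big(w+w_t,\ \cM(w)^{-1}g,\ \zeta+UrQ\big).
\end{gathered}
\end{equation}
In $\bF$, the symbol $w_t$ stands for $\eta-\cB^{-1}F$. The operator $\bA(w):\sV\to\sV'$ is symmetric and coercive, because its middle entry has the form $(\cM(w)^{-1}\cB\eta,\cB\eta)$. It is smooth in $w\in V$, and $\bF:\sH\to\sV'$ is smooth. Theorem \ref{app:par}(c) gives a unique local solution.

The linearization of \eqref{ql} along a solution is
\begin{equation}\label{linz}
\tilde y_t+\bA(w(t))\tilde y=\bB(t)\tilde y,\qquad
a(t):=\|\bB(t)\|_{\sH\to\sV'}\le C(1+\|y(t)\|_{\sV})\in L^2(0,T).
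\end{equation}
Theorem \ref{app:par}(a) and a contraction on short time intervals show that \eqref{linz} is uniquely solvable in $\mathbb E$, with any source in $L^2(\sV')$ and any initial value in $\sH$. The implicit function theorem therefore gives $C^1$ dependence on the initial state.

\subsection{Energy identity and global existence}

Taking $\phi=w_t$ in \eqref{weak} gives
\begin{equation}\label{ei}
E'+k_0(\|w_t\|^2+\iota\|u_t\|^2)+k_2\|w_t\|_V^2+\tfrac\pi2\mu U\ell(w_t)^2=-\langle f,w_t\rangle .
\end{equation}
Next we remove the velocity from the wake equation. The function $\tilde\zeta=\zeta-Ur\ell(w)$ satisfies
\[
\tilde\zeta_t+Ur\tilde\zeta=U^2r\,\ell(w_x)-U^2r^2\ell(w).
\]
Put $|\zeta|_*=\nu((1+r)|\zeta|)$. Variation of constants yields
\begin{equation}\label{zeta}
|\zeta|_*\le h+CU[w]+m*[w],\qquad \|f\|_{V'}\le CU(U[w]+|\zeta|_*).
\end{equation}
Here $*$ is convolution on $[0,t]$, and
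\[
h(t)=\nu\big((1+r)e^{-Urt}|\tilde\zeta(0)|\big),\qquad m(t)=2U^2\nu\big(r(1+r)^2e^{-Urt}\big).
\]
The kernel $m$ is bounded and $\|m\|_{L^1}\le CU$. By Cauchy--Schwarz and dominated convergence, $h$ is bounded and tends to zero, uniformly for bounded initial states.

By \eqref{ei}, \eqref{zeta} and Gr\"onwall's inequality, the quantities $E$, $|\zeta|_*$ and $\int\|w_t\|_V^2\,dt$ are bounded on bounded time intervals. Now test \eqref{eta} with $\eta_t$. Since $\cM\ge I$ and $\|J(w_t)w_t\|\le C\|w_t\|_V\|w_t\|$,
\begin{equation}\label{high}
\begin{gathered}
\|\eta_t\|^2+\frac d{dt}\langle\cB\eta,\eta\rangle\le\|g\|^2\le C(E)\big(\|w_t\|_V^2+\|w\|_V^2+|\zeta|_*^2\big),\\
\|\eta-w_t\|_V\le C(E)(\|w\|_V+|\zeta|_*).
\end{gathered}
\end{equation}
Thus $\eta_t$ and $\cB\eta$ are bounded in $L^2(H)$, and $Q$ in $L^2$, on bounded intervals. So the norm of $y$ in $\mathbb E$ stays finite. Hence $y$ has a limit in $\sH$ at any finite endpoint and can be continued. This proves Theorem \ref{thm:wp}.\qed

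\medskip
We will need one more property of the solution map.

\begin{lemma}\label{lem:dense}
For every $y_0\in\sH$ and $T>0$, the derivative $D\cS(T)(y_0)$ has dense range.
\end{lemma}

\begin{proof}
Let $\psi_T$ be orthogonal to the range. Solve the adjoint equation $-\psi_t+\bA\psi=\bB^*\psi$, $\psi(T)=\psi_T$, by Theorem \ref{app:par}(a) and contraction, using $\|\bB^*\psi\|_{\sH}\le a\|\psi\|_{\sV}$. Duality with \eqref{linz} gives $\psi(0)=0$.

We apply the log-convexity argument of \cite{BT}. If $\psi_T\ne0$, there is $t_0$ with $0\ne\psi(t_0)\in\sV$. Reverse time from $t_0$. Since $w\in C^1(V)$, the family $\bA$ is Lipschitz in $t$. The same contraction with Theorem \ref{app:par}(b) gives $\psi\in H^1(\sH)\cap C(\sV)$. While $\psi\ne0$, the quotient $\lambda=\langle\bA\psi,\psi\rangle/\|\psi\|_{\sH}^2$ satisfies
\[
\lambda'\|\psi\|^2_{\sH}=\langle\bA'\psi,\psi\rangle-2\|\bA\psi-\lambda\psi\|^2_{\sH}+2(\bB^*\psi,\bA\psi-\lambda\psi)_{\sH}
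\le C(1+a^2)\lambda\|\psi\|_{\sH}^2 .
\]
So $\lambda$ is bounded, and $(\log\|\psi\|_{\sH})'\ge-\lambda-Ca\sqrt\lambda$ has an integrable lower bound. Thus $\psi$ cannot reach zero, a contradiction.
\end{proof}

\section{Long-time Behavior}

\subsection{Absorbing ball}\label{sec:ball}

Assume \eqref{H}. We have $[w]^2\le2\|w_xw_{xx}\|_{L^1}\le2\|w_x\|\|w_{xx}\|$ and $\|u\|\le C\|w_x\|^2$. Since $\sigma+b>0$, it follows that
\begin{equation}\label{subq}
[w]^2\le C(1+\Pi^{3/4}),\qquad \iota\|u\|^2\le C\,\Pi .
\end{equation}
Let $\Psi=(\cM(w)w_t,w)=((I+\mu G)w_t,w)+2\iota(u_t,u)$. Then $|\Psi|\le CE$. Take $\phi=w$ in \eqref{weak}, and use $\langle\Pi'(w),w\rangle\ge2\Pi$ and Young's inequality:
\[
\Psi'\le-\Pi+C\big(\|w_t\|_V^2+\iota\|u_t\|^2+\|f\|_{V'}^2\big).
\]
By \eqref{ei}, for small $\eps$ the functional $E_\eps=E+\eps\Psi$ is comparable to $E$ and satisfies $E_\eps'+cE_\eps\le C\|f\|_{V'}^2$. The constants are uniform for bounded $U$. Integrating and using \eqref{zeta}, we obtain
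\begin{equation}\label{volt}
E\le h_1+m_1*[w]^2,\qquad m_1\ge0,\qquad\|m_1\|_{L^1}\le CU^4 .
\end{equation}
Here $h_1$ is bounded and tends to zero, uniformly for bounded initial states.

If $E\le h_2+m_2*E$ with $m_2\ge0$ and $\|m_2\|_{L^1}<1$, iteration gives $E\le h_2+m_3*h_2$ with $m_3\in L^1$. We use this twice.

First, $[w]^2\le4E$. So \eqref{volt} gives $E(t)\to0$ when $U$ is small. This step does not use the first inequality in \eqref{subq}, so \emph{it also holds for the linear system with $k_2>0$}.

Second, for any $U$ we have $[w]^2\le\eps E+C_\eps$ for all $\eps>0$. So $E$ is eventually bounded by a constant independent of the initial state. The same then holds for $|\zeta|_*$ by \eqref{zeta}, and for $\int_t^{t+1}\|w_t\|_V^2$ by \eqref{ei}. Integrate \eqref{high} from a time in $(t-1,t)$ at which $\|\eta\|_V^2$ is at most its mean over that interval. We conclude that
\begin{equation}\label{ult}
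\|w(t)\|_V+\|w_t(t)\|_V+|\zeta(t)|_*+\int_t^{t+1}\|w_{tt}\|^2\le C_0\qquad(t\ge t_0).
\end{equation}
Here $C_0$ is independent of the initial state, and $t_0$ is uniform on bounded sets.

\subsection{Asymptotic compactness}

As $\phi$ ranges over $V$, the function $\phi_{xx}$ ranges over $H$. Hence \eqref{weak} is equivalent to
\begin{equation}\label{moment}
k_2w_{xxt}+(1+\sigma w_x^2)w_{xx}=\mathsf m,\qquad \mathsf m(1)=0,\qquad
\mathsf m_x=\sigma w_xw_{xx}^2+b\|w_x\|^2w_x-\int_x^1\tilde p,
\end{equation}
where $\tilde p=p-w_{tt}-k_0w_t-\iota J(w)^*(u_{tt}+k_0u_t)$. By \eqref{ult}, $\mathsf m$ is bounded in $L^2(t,t+1;W^{1,1})$ for $t\ge t_0$.

Regard \eqref{moment} as an ODE for $w_{xx}$. Its propagator $\exp(-k_2^{-1}\int_\tau^t(1+\sigma w_x^2))$ has norm at most $C(1+t-\tau)e^{-(t-\tau)/k_2}$ in the algebra $W^{1,1}(-1,1)$. So $w_{xx}(t)$ is the sum of a term that decays exponentially in $H$ and a term in a fixed ball of $W^{1,1}$. That ball is precompact in $H$. So is the ball of $V$ containing $w_t(t)$. This proves Theorem \ref{thm:bd}.\qed

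\subsection{Absence of divergence}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $(w,\zeta)$ be stationary, and put $v=w_x$ and $\tau=b\|v\|^2$. Then $\zeta=Q=U\ell(v)$. By \eqref{cheb} and Lemma \ref{lem:aero},
\[
p=-\mu U^2(\tilde v+\hat v_0\chi),\qquad \tilde v=\sum_{j\ge1}\hat v_j\sin j\theta .
\]
We compute $\langle p,(1+x)v\rangle$ in two ways.

\emph{From the flow.} Since $2v\tilde v=\im(\sum\hat v_je^{ij\theta})^2$,
\begin{align*}
\langle\tilde v+\hat v_0\chi,(1+x)v\rangle&=\int_0^\pi\big[v\tilde v\,(\sin\theta+\tfrac12\sin2\theta)+\hat v_0\,v\sin^2\theta\big]d\theta\\
&=\tfrac\pi4\big(2\hat v_0\hat v_1+\tfrac12\hat v_1^2+\hat v_0\hat v_2\big)+\tfrac\pi4\big(2\hat v_0^2-\hat v_0\hat v_2\big)=\tfrac\pi2\ell(v)^2 .
\end{align*}

\emph{From the beam.} Equation \eqref{moment} holds with $\tilde p=p\in L^1$. It gives first $v\in C^1$ and then $v\in C^2[-1,1]$, with $v(-1)=v_x(1)=0$. The shear force $N=\int_x^1p$ satisfies
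\[
N=\tau v+\sigma vv_x^2-\big((1+\sigma v^2)v_x\big)_x,\qquad Nv_x=\tfrac12\big(\tau v^2-(1+\sigma v^2)v_x^2\big)_x .
\]
Therefore
\[
\langle p,(1+x)v\rangle=(N,v)+(N,(1+x)v_x)=\tau\big(v(1)^2+\tfrac12\|v\|^2\big)+\tfrac12\int(3+5\sigma v^2)v_x^2 .
\]

Comparing the two results,
\[
\tau\big(v(1)^2+\tfrac12\|v\|^2\big)+\tfrac12\int(3+5\sigma v^2)v_x^2+\tfrac\pi2\mu U^2\ell(v)^2=0 .
\]
Hence $v=0$. The case $\sigma=b=0$ shows that $T(0)$ is injective.
\end{proof}

\section{Flutter}

\subsection{Instability at large speed}

We prove Theorem \ref{thm:lin}. Fix a sequence of parameters as in its second part. Then $n\to\infty$, $\mu/n\to0$ and $k_0/\rho\le k_0/n^2\to0$. Constants in this subsection do not depend on the parameters. Write $\bC_+=\{\re z>0\}$, and let $\|\cdot\|_1$ be the trace norm.

\subsubsection{Scaling}

Define three operators on the complex space $H$:
\[
P=(I+n^{-4}A)^{-1/2},\qquad X=\mu^{1/2}G^{1/2}P,\qquad Y=n^{-1/2}G^{1/2}\p_xP .
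\]
By \eqref{T}, \eqref{scale} and an integration by parts, $\rho^{-2}PT(\rho z)P=S_0+S_1+S_2$, where
\begin{align*}
S_0(z)&=z^2P^2+(\alpha+\beta z)(I-P^2)-Y^*Y,\\
S_1(z)&=z^2X^*X+z(X^*Y-Y^*X)+(k_0/\rho)\,zP^2,\\
S_2(z)f&=\big[(\mu/n)^{1/2}z\,\ell(Pf)+n^{-1}\ell(\p_xPf)\big]\,Pe_{\rho z}.
\end{align*}
We have $s_j(P)\le C(1+j/n)^{-2}$ and $\|Pf\|_V\le n^2\|f\|$. By interpolation, $\|Pf\|_{H^1}\le Cn\|f\|$. Lemma \ref{lem:aero}(c) then gives
\begin{equation}\label{Y}
\|Yf\|^2\le C\|Pf\|\,\|f\|,
\end{equation}
and so $s_j(Y)^2\le Cs_j(P)$. Lemma \ref{lem:aero}(a) gives $s_{2j-1}(X)\le(\mu/j)^{1/2}s_j(P)$. Summing,
\begin{equation}\label{traces}
\|P^2\|_1+\|Y^*Y\|_1\le Cn,\qquad \|X\|_1\le C\sqrt{\mu n}=o(n).
\end{equation}

Next we estimate $S_2$. Let $\eps=1/40$ and $1/q=1/2-\eps$. Since $|\Th|\le1$ on $\bC_+$, both $e_s$ and the weight in $\ell$ are bounded in $L^{q'}$. Put $\|f\|_z^2=\|f\|^2+|z|^2\|Pf\|^2$. The Gagliardo--Nirenberg inequalities give
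\[
\|Pf\|_{L^q}\le Cn^\eps|z|^{\eps/2-1}\|f\|_z,\qquad \|\p_xPf\|_{L^q}\le Cn^{1+\eps}|z|^{(\eps-1)/2}\|f\|_z .
\]
Consequently, for $z\in\bC_+$ bounded away from zero,
\begin{equation}\label{S2}
|(S_2f,g)|\le Cn^{1/20}|z|^{-1/2}\|f\|_z\|g\|_z .
\end{equation}

We will compare the holomorphic functions
\[
\Delta_0(z)=\det\frac{S_0}{\alpha+\beta z},\qquad \Delta_1(z)=\det\frac{S_0+S_1+S_2}{\alpha+\beta z}=\det(I-P^2)\,\Delta(\rho z).
\]
The constant $\det(I-P^2)$ is not zero.

\subsubsection{The zeros of $\Delta_0$}

There is an absolute $z_0\ge2$ such that, on the sector $\Sigma=\{|\arg z|\le\pi/8,\ |z|\ge z_0\}$,
\begin{equation}\label{coer}
\re(S_0f,f)\ge\tfrac14\|f\|_z^2,\qquad \re((S_0+S_1)f,f)\ge\tfrac14\|f\|_z^2 .
\end{equation}
Indeed, on $\Sigma$ we have $\re z^2\ge|z|^2/2$ and $\re(\alpha+\beta z)\ge1$. Young's inequality gives $\re(S_1f,f)\ge-2\|Yf\|^2$, and \eqref{Y} gives $3\|Yf\|^2\le\frac12\|f\|^2+C\|Pf\|^2$.

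On compact subsets of $\bC_+\setminus\mathbb R$ we have
\[
|\im(S_0f,f)|\ge c\|Pf\|^2,\qquad \re(S_0f,f)\ge c\|f\|^2-C\|Pf\|^2 .
\]
Thus $S_0^{-1}$ exists and is locally bounded, uniformly in the parameters, on the connected set $\Omega=\bC_+\setminus(0,z_0]$.

For real $z>0$, the operator $S_0(z)$ is self-adjoint and $(S_0'(z)f,f)>0$ for $f\ne0$. So its eigenvalues cross zero upward and transversally. The number of zeros of $\Delta_0$ in $(\gamma,\infty)$, $\gamma>0$, is therefore the number of negative eigenvalues of $S_0(\gamma)$. This is the Morse index on $V$ of
\[
\gamma^2\|\phi\|^2+(\alpha+\beta\gamma)n^{-4}\|\phi_{xx}\|^2-n^{-1}(G\phi_x,\phi_x).
\]

We compute the index by bracketing, as in \cite{MN}. Let $\phi\in H_0^2$ and $\xi_j=\pi j/2$. Let $a_j^N$ and $a_j^D$ be the coefficients of $\phi$ in the orthonormal Neumann and Dirichlet eigenbases of $-\p_x^2$ on $(-1,1)$. In Lemma \ref{lem:aero}(c), restrict functions to the half-strip above $(-1,1)$, or extend them by zero from it. This gives
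\[
\sum\xi_j|a_j^N|^2\le(G\phi_x,\phi_x)\le\sum\xi_j|a_j^D|^2 .
\]
In both bases $\|\phi_{xx}\|^2=\sum\xi_j^4|a_j|^2$. The space $H_0^2$ has codimension two in $V$, in the Neumann domain and in the Dirichlet domain. Hence the index differs by at most two from
\begin{equation}\label{count}
\#\{j\ge1:\ \gamma^2+(\alpha+\beta\gamma)(\xi_j/n)^4<\xi_j/n\}=\tfrac2\pi\,n\,|\{\xi:z(\xi)>\gamma\}|+o(n).
\end{equation}
So the zeros of $\Delta_0$ have the limiting distribution in \eqref{weyl}.

\subsubsection{Comparison of the determinants}

Let $\Lambda(K)=\sum_j\log(1+s_j(K))$. We use the properties listed in Theorem \ref{app:det}. Since $\log(1+t^2)\le t$, we have $\Lambda(X^*X)\le\|X\|_1$. By \eqref{Y}--\eqref{S2}, and because $S_2$ has rank one,
\begin{equation}\label{small}
\Lambda(S_1)\le C(\|X\|_1+nk_0/\rho)=o(n),\qquad\Lambda(S_2)\le C\log n,
\end{equation}
locally uniformly in $\bC_+$. It follows that the subharmonic functions $v_i=n^{-1}\log|\Delta_i|$, $i=0,1$, are locally uniformly bounded above on $\bC_+$. On $\Omega$, the difference
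\begin{equation}\label{upper}
v_1-v_0=n^{-1}\log|\det(I+S_0^{-1}(S_1+S_2))|\le o(1)
\end{equation}
is subharmonic, and the bound is locally uniform.

We need a matching lower bound at one point. The operator $S_2$ need not be small for bounded $z$, so we start far out in $\Sigma$. By \eqref{coer} and \eqref{S2}, the function $d_2=\det(I+(S_0+S_1)^{-1}S_2)$ is holomorphic near $\Sigma$, and there
\[
|d_2(z)-1|\le Cn^{1/20}|z|^{-1/2}.
\]
For large $n$, the function $\Phi=\log(n/|d_2|)$ is therefore nonnegative and superharmonic on $\Sigma$, and $\Phi(n^{1/8})\le\log2n$.

Let $z_n$ minimize $\Phi$ on the arc $\Gamma=\Sigma\cap\{|z|=2z_0\}$. The harmonic function $\re[(2z_0/z)^4]$ is at most $1$ on $\Gamma$, and it vanishes on the sides of $\Sigma$ and at infinity. By the minimum principle,
\[
\Phi(z)\ge\Phi(z_n)\re[(2z_0/z)^4]\qquad(z\in\Sigma,\ |z|\ge2z_0).
\]
Taking $z=n^{1/8}$ gives $\Phi(z_n)\le Cn^{1/2}\log n$. Hence $\log|d_2(z_n)|\ge-o(n)$. Since
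\[
\frac{\Delta_1}{\Delta_0}=\frac{d_2}{\det(I-(S_0+S_1)^{-1}S_1)},
\]
we conclude from \eqref{coer} and \eqref{small} that
\begin{equation}\label{lower}
(v_1-v_0)(z_n)\ge-o(1).
\end{equation}

Now apply Theorem \ref{app:sub}. By \eqref{upper} and \eqref{lower}, the sequence $v_1-v_0$ is precompact in $L^1_{\rm loc}(\Omega)$. Each limit is subharmonic, is nonpositive, and vanishes at a point of $\Gamma$. So it is zero by the maximum principle.

By \eqref{coer} and \eqref{traces}, the operator $(\alpha+\beta z)S_0^{-1}-I$ has trace norm at most $Cn$ on $\Gamma$. Thus $v_0(z_n)\ge-C$, and then $v_1(z_n)\ge-C$. So $v_0$ and $v_1$ are both precompact in $L^1_{\rm loc}(\bC_+)$. As $\bC_+\setminus\Omega$ has measure zero, $v_1-v_0\to0$ in $L^1_{\rm loc}(\bC_+)$.

Taking Laplacians, the counting measures of the zeros of $\Delta_0$ and $\Delta_1$, divided by $n$, have the same limit. With \eqref{count}, this proves \eqref{weyl}.

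Finally, $\frac14+\xi^4<\xi$ on $[0.3,0.85]$, so $z(\xi)>\frac12$ on that interval for every $\alpha_\infty\in[0,1]$. Also $\frac2\pi\cdot0.55>\frac13$. If no constant $n_*$ existed, a sequence of counterexamples with convergent $\alpha$ would contradict \eqref{weyl}. This proves Theorem \ref{thm:lin}.\qed

\subsection{The critical speed and periodic solutions}

We prove Theorem \ref{thm:flutter}(i). All parameters except $U$ are fixed, and $k_2>0$.

\subsubsection{Eigenvalues near the critical speed}

By Lemma \ref{lem:aero}(b),
\[
T(s)\phi=s^2(I+\mu G)\phi+s(k_0+k_2A+\mu U\cD)\phi+(A+\mu U^2\cK)\phi+\mu U\big(\Th(s/U)-\tfrac12\big)\ell(s\phi+U\phi_x)\chi .
\]
For $\re s\ge0$, formula \eqref{theo} gives $|\Th(s/U)-\frac12|\le\min\{\frac12,CU/|s|\}$. So the last two terms are bounded from $V$ to $V'$ uniformly in $s$. For large $|s|$, the real part of $s^{-1}\langle T(s)\phi,\phi\rangle$ is at least $\frac12k_2\|\phi\|_V^2$. Its modulus is at least $|s|\|\phi\|^2-C\|\phi\|_V^2$. Hence
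\begin{equation}\label{larges}
|\langle T(s)\phi,\phi\rangle|\ge c|s|\big(|s|\|\phi\|^2+\|\phi\|_V^2\big)\qquad(\re s\ge0,\ |s|\text{ large}),
\end{equation}
locally uniformly in $U$. With Theorem \ref{thm:div}, this shows that the eigenvalues with $\re s\ge0$ lie in an annulus $c\le|s|\le C$, locally uniformly in $U$. In particular they are finite in number.

For small $U$ there are none, because linear solutions decay by Section \ref{sec:ball}. With Theorem \ref{thm:lin}, we get $0<\Uc<\infty$. Instability is an open condition, so no $U\le\Uc$ is unstable.

Let $\mathcal U$ be the set of speeds that have a purely imaginary eigenvalue. \emph{We claim that $\mathcal U$ has no accumulation point in $(0,\Uc]$.} Otherwise there is a smallest one, $U_1>0$. For $U$ near $U_1$, let $s_1,\dots,s_l$ be the eigenvalues close to the imaginary eigenvalues at $U_1$. This list is symmetric under conjugation. The product $\prod_{i,j}(s_i+s_j)$ is a symmetric polynomial in these zeros, so it is analytic in $U$. It vanishes on $\mathcal U$, hence identically. For $U<U_1$ every $\re s_i$ is nonpositive, so $s_i+s_j=0$ forces $U\in\mathcal U$. Then $\mathcal U$ contains an interval to the left of $U_1$, contradicting minimality.

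Thus no eigenvalue is imaginary for $U\ne\Uc$ near $\Uc$. For $U$ slightly above $\Uc$, the number of eigenvalues in $\bC_+$ is then constant, and it is positive by the definition of $\Uc$. As $U\downarrow\Uc$, these eigenvalues approach the imaginary axis away from the origin. Let $i\omega_0$, $\omega_0>0$, be one of their limits.

\subsubsection{Reduction to finite dimensions}

Put $\lambda=(\omega,U)$ and $\lambda_0=(\omega_0,\Uc)$. We seek a real solution $w=\sum_{j\in\mathbb Z}w_je^{ij\tau}$, $\tau=\omega t$, with $\zeta$ the periodic solution of \eqref{wake}. Let $\langle j\rangle=1+|j|$ and $\|\phi\|_{(j)}^2=\langle j\rangle\|\phi\|^2+\|\phi\|_V^2$, with dual norm $\|\cdot\|_{(j)}^*$. Define spaces $\mathcal X$ and $\mathcal Y$ by the norms
\[
\|w\|_{\mathcal X}=\sum\langle j\rangle^{3/2}\|w_j\|_{(j)},\qquad \|f\|_{\mathcal Y}=\sum\langle j\rangle^{1/2}\|f_j\|^*_{(j)} .
\]
The equation is $\mathcal T(\lambda)w+\mathcal N(\lambda,w)=0$, where
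\[
(\mathcal Tw)_j=T(ij\omega)w_j,\qquad \mathcal N=\Pi'(w)-Aw+\iota J(w)^*(\omega^2u_{\tau\tau}+k_0\omega u_\tau).
\]
The operator $\mathcal T(\lambda):\mathcal X\to\mathcal Y$ is bounded and norm-continuous in $\lambda$. By \eqref{larges}, it is boundedly invertible on the modes with $|j|$ large.

The map $\mathcal N$ is a bounded cubic polynomial from $\mathcal X$ to $\mathcal Y$. To see this, note that $\|w\|_{\mathcal X}$ controls $\sum\langle j\rangle^2\|w_j\|$ and $\sum\langle j\rangle^{3/2}\|w_j\|_V$. By convolution, the stiffness term has $\sum\langle j\rangle^{1/2}\|f_j\|_{V'}<\infty$, and the inertial term has $\sum\|f_j\|<\infty$. Each of these sums dominates $\|f\|_{\mathcal Y}$.

For $j\ge1$, let $W_j=\ker T(ij\omega_0)$ at $U=\Uc$. The space $W=\bigoplus W_j$ is finite-dimensional. Since $T$ is Fredholm of index zero, there are maps $R_j^+:V\to W_j$ and $R_j^-:W_j\to V'$ such that
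\[
\begin{pmatrix}T(s)&R_j^-\\R_j^+&0\end{pmatrix}
\]
is invertible for $(s,U)$ near $(ij\omega_0,\Uc)$. Let $B_j(s,U)$ be the lower right block of the inverse. It is holomorphic in $s$, and it is singular exactly at the eigenvalues.

Let $R^\pm$ act by $R_j^\pm$ on mode $j$ and by the conjugates on mode $-j$. By contraction, for small $v\in W$ and $\lambda$ near $\lambda_0$, the system
\[
\mathcal T(\lambda)w+\mathcal N(\lambda,w)+R^-g=0,\qquad R^+w=v
\]
has a unique small solution $(w,g)$. It is continuous in $(\lambda,v)$ and equivariant under shifts of $\tau$, and
\[
g(\lambda,v)=\bigoplus_jB_j(ij\omega,U)v_j+O(|v|^3).
\]

Let $c_j\ge0$ be the number of zeros of $\det B_j(\cdot,U)$ in $\bC_+$ near $ij\omega_0$, for $U$ slightly above $\Uc$. Then $c_1>0$. Consider the solid half-cylinder
\[
\{\re s\ge0,\ |s-ij\omega_0|\le j\eps_1\}\times\{|U-\Uc|\le\eps_2\},\qquad \eps_2\ll\eps_1\ll1 .
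\]
The function $\det B_j$ has no zeros on its curved side or on its bottom, and it has $c_j$ zeros inside its top. By the argument principle, $\det B_j(ij\omega,U)$ winds $c_j$ times along the boundary of the rectangle $|\omega-\omega_0|\le\eps_1$, $|U-\Uc|\le\eps_2$, for an orientation independent of $j$.

Lemma \ref{app:hopf} now gives zeros of $g$ with $|v|=\eps$ and $\lambda\to\lambda_0$. They are the required periodic solutions.\qed

\subsection{Sustained oscillation}

We prove Theorem \ref{thm:flutter}(ii). Assume \eqref{H} and fix an unstable $U$. The first step is that a slow motion must be a small one.

\begin{lemma}\label{lem:slow}
For every $\eps>0$ there is $\delta>0$ such that $\limsup_{t\to\infty}\|w_t\|<\delta$ implies $\limsup_{t\to\infty}\|y\|_{\sH}<\eps$.
\end{lemma}

\begin{proof}
Take solutions $y^i$ with $\limsup_t\|w^i_t\|<1/i$. We first show that $\limsup_t\|w^i\|_V\to0$ as $i\to\infty$.

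Choose $\tau_i$ such that, for $t\ge\tau_i$, the bounds \eqref{ult} hold, $\|w_t^i\|<1/i$, and $(w^i,w_t^i)$ is within $1/i$ of the compact set of Theorem \ref{thm:bd}. If the claim fails, then along a subsequence there are times $t_i\ge\tau_i+i$ with
\[
w^i(t_i)\to w^*\ne0\ \text{ in }V,\qquad \|e^{-Ur(t_i-\tau_i)}\zeta^i(\tau_i)\|_Z\to0 .
\]
For each fixed $t\in\mathbb R$ we have $w^i(t_i+t)\to w^*$ in $H$, and hence in $V$ by compactness. By interpolation, $w_t^i\to0$ in $C^1[-1,1]$, uniformly on $t\ge\tau_i$. So $Q^i(t_i+t)\to Q^*=U\ell(w^*_x)$ boundedly. Variation of constants in \eqref{wake} and dominated convergence give $\zeta^i(t_i+t)\to Q^*$ in $Z$ for $t\in[0,1]$.

Integrate \eqref{weak} over $(t_i,t_i+1)$. The acceleration terms tend to zero, because
\[
(u_{tt},J(w)\phi)=\tfrac d{dt}(u_t,J(w)\phi)-(u_t,J(w_t)\phi).
\]
So do the damping terms. In the limit, $(w^*,Q^*)$ is a stationary solution. This contradicts Theorem \ref{thm:div}.

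Thus $\limsup_tE^i$ and $\limsup_t|Q^i|$ tend to zero. By \eqref{wake}, $\limsup_t\|\zeta^i\|_Z\le\limsup_t|Q^i|$. Then \eqref{ei} shows that $\limsup_t\int_t^{t+1}\|w_t^i\|_V^2\to0$. Integrating \eqref{high} as in Section \ref{sec:ball} gives $\limsup_t\|\eta^i\|_V\to0$.
\end{proof}

Let $L=D\cS(1)(0)$, the time-one map of the linear system. The wake does not decay uniformly, but it does not affect the spectral splitting outside the unit disc.

\begin{lemma}\label{lem:ess}
The essential spectral radius of $L$ is at most $1$.
\end{lemma}

\begin{proof}
In the linear case $\|g\|\le C\|y\|_{\sH}$ in \eqref{eta}. The operator $\cB_0=(I+\mu G)^{-1}\cB$ is positive and self-adjoint for an equivalent inner product on $H$. It has compact resolvent and $D(\cB_0^{1/2})=V$. Hence $\|\cB_0^{3/4}\eta(t)\|\le Ct^{-1/4}\|y(0)\|_{\sH}$ on $(0,1]$, and $D(\cB_0^{3/4})$ is compactly embedded in $V$.

Next, $\cB^{-1}A-k_2^{-1}I$ has rank one and $\cK:V\to V'$ is compact. So $w_t+w/k_2=\eta+K(w,\zeta)$, with $K$ compact into $V$. Finally, the map $Q\mapsto\int_0^1Ure^{-Ur(1-t)}Q(t)\,dt$ is Hilbert--Schmidt from $L^2(0,1)$ to $Z$. Therefore $L$ differs from the contraction $\operatorname{diag}(e^{-1/k_2},0,e^{-Ur})$ by a compact operator.
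\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flutter}(ii)]
The operator $L$ has an eigenvalue $e^s$ with $|e^s|>1$. By Lemma \ref{lem:ess}, some circle of radius $\gamma\in(1,|e^s|)$ misses its spectrum. This gives an invariant splitting $\sH=\sH_+\oplus\sH_-$ with $\sH_+\ne\{0\}$. In a suitable equivalent norm $\max\{\|y_+\|,\|y_-\|\}$,
\[
\|Ly_+\|\ge\gamma_+\|y_+\|,\qquad\|Ly_-\|\le\gamma_-\|y_-\|,\qquad\gamma_-<\gamma<\gamma_+ .
\]
Choose a closed ball $\mathcal O$ about $0$ on which $\|D\cS(1)-L\|<\min\{\gamma_+-\gamma,\gamma-\gamma_-\}$.

Suppose two points of $\mathcal O$ have a difference $e$ with $\|e_+\|>\|e_-\|$. Then the difference $e'$ of their images satisfies $\|e'_+\|>\gamma\|e_+\|>\|e'_-\|$. This cannot be repeated forever inside $\mathcal O$. So if two orbits of $\cS(1)$ remain in $\mathcal O$, their difference lies in the closed cone
\[
\mathcal C=\{\|e_+\|\le\|e_-\|\}\ne\sH .
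\]

For $N\ge1$, the set $\mathcal W_N=\{y_0:\cS(j)y_0\in\mathcal O\text{ for all integers }j\ge N\}$ is closed. If it had an interior point $y_0$, all small difference quotients of $\cS(N)$ at $y_0$ would lie in $\mathcal C$. So would the range of $D\cS(N)(y_0)$, contrary to Lemma \ref{lem:dense}. Hence $\bigcup_N\mathcal W_N$ is meager. By Lemma \ref{lem:slow}, for some $\delta>0$ this union contains every initial state with $\limsup\|w_t\|<\delta$.

All solutions are bounded, by \eqref{ult} and \eqref{wake}. By \eqref{ult}, $w_t$ is also uniformly continuous in $H$. So convergence of $w(t)$ in $H$ would force $w_t\to0$, which is excluded on the residual set.
\end{proof}

\section{Appendix: Parabolic equations, determinants, and bifurcation}

\begin{theorem}[\cite{ADLO}; {\cite[Theorem 5.1.1]{PS}}]\label{app:par}
Let $\sV\subset\sH\subset\sV'$ be a Gelfand triple, and let $\bA(t):\sV\to\sV'$, $0\le t\le T$, be a continuous family of symmetric coercive operators.
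\begin{enumerate}
\item[(a)] (Lions) For $y_0\in\sH$ and $f\in L^2(\sV')+L^1(\sH)$, the problem $y_t+\bA y=f$, $y(0)=y_0$ has a unique solution in $L^2(\sV)\cap C(\sH)$, bounded in terms of the data. If $f\in L^2(\sV')$, then $y\in H^1(\sV')$.
\item[(b)] If $\bA$ is Lipschitz in $t$, $y_0\in\sV$ and $f\in L^2(\sH)$, then $y\in H^1(\sH)\cap C(\sV)$, with the corresponding bound, and $\frac d{dt}\langle\bA y,y\rangle=\langle\bA'y,y\rangle+2(\bA y,y_t)_{\sH}$.
\item[(c)] Let $\bA:\sH\to\mathcal L(\sV,\sV')$ and $\bF:\sH\to\sV'$ be locally Lipschitz, with each $\bA(y)$ symmetric and coercive. Then $y_t+\bA(y)y=\bF(y)$ has a unique local solution in $L^2(\sV)\cap H^1(\sV')$ for each initial value in $\sH$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Simon,SS}]\label{app:det}
For trace class $K$, $K'$ and bounded $B$, the function $\Lambda(K)=\sum\log(1+s_j(K))$ satisfies
\begin{gather*}
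\log|\det(I+K)|\le\Lambda(K)\le\|K\|_1,\\
\Lambda(K+K')\le\Lambda(K)+\Lambda(K'),\qquad\Lambda(BK)\le\max\{1,\|B\|\}\Lambda(K).
\end{gather*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1.9]{Hor}}]\label{app:sub}
Let $v_n$ be subharmonic and locally uniformly bounded above on a connected open set. Either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along that subsequence, $\limsup\sup_Kv_n\le\sup_Kv$ for every compact $K$.
\end{theorem}

The last statement is a special case of Ize's theorem \cite{Ize}. We include a short proof.

\begin{lemma}\label{app:hopf}
Let $W=\bigoplus_{j\ge1}W_j$ be a finite-dimensional complex space, with $e^{i\vartheta}$ acting on $W_j$ as $e^{ij\vartheta}$. Let $\mathcal R\subset\mathbb R^2$ be a closed rectangle with center $\lambda_0$. Let $g(\lambda,v)=B(\lambda)v+o(|v|)$, uniformly on $\mathcal R$, be continuous and equivariant with values in $W$. Suppose $B=\bigoplus B_j$ is continuous, and invertible for $\lambda\ne\lambda_0$. Suppose the winding numbers $c_j$ of $\det B_j$ on $\p\mathcal R$ are nonnegative and not all zero. Then for each small $\eps>0$ the map $g$ has a zero with $|v|=\eps$, and $\lambda\to\lambda_0$ along these zeros as $\eps\to0$.
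\end{lemma}

\begin{proof}
Identify $\mathbb R^2$ with $\bC$, respecting the orientation. Choose coordinates $v_1,\dots,v_m$ on $W$, with weights $j_1,\dots,j_m$. For $a$ in the unit sphere of $\bC^m$, let $v(a)$ be the vector $(a_i^{j_i})_i$ rescaled to length $\eps$. Then $g(\lambda,v(a))$ is a section of the rank $m$ bundle $\bigoplus_i\mathcal O(j_i)$ over $\mathcal R\times\bC P^{m-1}$.

Loops in $GL(W_j)$ are classified by the winding number of the determinant. So, over the boundary, this section is homotopic through nonvanishing sections to $\big((\lambda-\lambda_i)^{n_i}a_i^{j_i}\big)_i$. Here the $\lambda_i$ are distinct interior points, $n_i\ge0$, and $\sum_{j_i=j}n_i=c_j$.

The last section is holomorphic. It has one zero for each $i$ with $n_i>0$, namely at $\lambda=\lambda_i$ on the $i$th coordinate axis. These zeros are isolated and have positive index. The relative Euler number is therefore positive, and the original section must vanish somewhere. The last assertion follows from the invertibility of $B$ away from $\lambda_0$.
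\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{Alben} S. Alben, The flapping-flag instability as a nonlinear eigenvalue problem, \emph{Phys. Fluids} 20 (2008), 104106.
\bibitem{ADLO} W. Arendt, D. Dier, H. Laasri and E. M. Ouhabaz, Maximal regularity for evolution equations governed by non-autonomous forms, \emph{Adv. Differential Equations} 19 (2014), 1043--1066.
\bibitem{AM} M. Argentina and L. Mahadevan, Fluid-flow-induced flutter of a flag, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 1829--1834.
\bibitem{Bal} A. V. Balakrishnan, \emph{Aeroelasticity: The Continuum Theory}, Springer, 2012.
\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973), 10--25.
\bibitem{CDLW} I. Chueshov, E. H. Dowell, I. Lasiecka and J. T. Webster, Mathematical aeroelasticity: a survey, arXiv:1512.07292.
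\bibitem{CO} D. G. Crighton and J. E. Oswell, Fluid loading with mean flow. I, \emph{Phil. Trans. R. Soc. Lond. A} 335 (1991), 557--592.
\bibitem{DLW} M. Deliyianni, I. Lasiecka and J. T. Webster, Large deflections of a flow-driven cantilever with Kutta--Joukowski flow conditions, arXiv:2509.23306.
\bibitem{DW} M. Deliyianni and J. T. Webster, Theory of solutions for an inextensible cantilever, \emph{Appl. Math. Optim.} 84 (2021), 1345--1399.
\bibitem{DM} E. Dowell and K. McHugh, Equations of motion for an inextensible beam undergoing large deflections, \emph{J. Appl. Mech.} 83 (2016), 051007.
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HM} P. Holmes and J. Marsden, Bifurcation to divergence and flutter in flow-induced oscillations: an infinite dimensional analysis, \emph{Automatica} 14 (1978), 367--384.
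\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{HTW} J. S. Howell, D. Toundykov and J. T. Webster, A cantilevered extensible beam in axial flow: semigroup well-posedness and post-flutter regimes, arXiv:1707.07378.
\bibitem{Huang} L. Huang, Flutter of cantilevered plates in axial flow, \emph{J. Fluids Struct.} 9 (1995), 127--147.
\bibitem{Ize} J. Ize, Obstruction theory and multiparameter Hopf bifurcation, \emph{Trans. Amer. Math. Soc.} 289 (1985), 757--792.
\bibitem{KDO} A. Kornecki, E. H. Dowell and J. O'Brien, On the aeroelastic instability of two-dimensional panels in uniform incompressible flow, \emph{J. Sound Vib.} 47 (1976), 163--178.
\bibitem{MN} R. Musina and A. I. Nazarov, On fractional Laplacians, \emph{Comm. Partial Differential Equations} 39 (2014), 1780--1790.
\bibitem{Pego} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, \emph{Arch. Rational Mech. Anal.} 97 (1987), 353--394.
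\bibitem{PS} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{Sears} W. R. Sears, Operational methods in the theory of airfoils in non-uniform motion, \emph{J. Franklin Inst.} 230 (1940), 95--111.
\bibitem{SS} E. Seiler and B. Simon, An inequality among determinants, \emph{Proc. Natl. Acad. Sci. USA} 72 (1975), 3277--3278.
\bibitem{SZ} M. J. Shelley and J. Zhang, Flapping and bending bodies interacting with fluid flows, \emph{Annu. Rev. Fluid Mech.} 43 (2011), 449--465.
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{Sj} J. Sj\"ostrand, \emph{Non-Self-Adjoint Differential Operators, Spectral Asymptotics and Random Perturbations}, Birkh\"auser, 2019.
\bibitem{TYD} D. M. Tang, H. Yamamoto and E. H. Dowell, Flutter and limit cycle oscillations of two-dimensional panels in three-dimensional axial flow, \emph{J. Fluids Struct.} 17 (2003), 225--242.
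\bibitem{TP} L. Tang and M. P. Pa\"{\i}doussis, On the instability and the post-critical behaviour of two-dimensional cantilevered flexible plates in axial flow, \emph{J. Sound Vib.} 305 (2007), 97--115.
\bibitem{Theo} T. Theodorsen, General theory of aerodynamic instability and the mechanism of flutter, NACA Report 496, 1935.
\bibitem{Wu} T. Y. Wu, Swimming of a waving plate, \emph{J. Fluid Mech.} 10 (1961), 321--344.
\end{thebibliography}
\end{document}
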